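\documentclass[12pt,a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theo]{\textbf{Remark}}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}\newcommand{\bD}{\mathbb D}\newcommand{\bM}{\mathbb M}
\newcommand{\bL}{\mathbb L}\newcommand{\bP}{\mathbb P}\newcommand{\bR}{\mathbf R}
\newcommand{\cO}{\mathcal O}\newcommand{\cH}{\mathcal H}\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}\newcommand{\fm}{\mathfrak m}
\newcommand{\dR}{\mathrm{dR}}\newcommand{\DR}{\mathrm{DR}}\newcommand{\HT}{\mathrm{HT}}
\newcommand{\Eis}{\mathrm{Eis}}
\newcommand{\zK}{z_{\mathbf{Kato}}}\newcommand{\zE}{z_{\mathbf{Eis}}}
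\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\cor}{cor}

\begin{document}
\title{Kato's explicit reciprocity law for all twists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\def\abstractname{R\'esum\'e}
\begin{abstract}
Nous \'etendons la loi de r\'eciprocit\'e explicite de Kato de la bande critique \`a toutes les torsions \`a la Tate. Hors de la bande, l'une des deux s\'eries d'Eisenstein est de poids n\'egatif ou nul, et se prolonge au lieu supersingulier.
\end{abstract}
\def\abstractname{Abstract}
\begin{abstract}
Kato's explicit reciprocity law computes the dual exponential of his Euler system in weight $k$ for the twists $1\le j\le k-1$. We extend it to all $j\in\Z$, using the Bloch--Kato dual exponential for $j\ge1$ and the Bloch--Kato logarithm for $j\le0$. The answer is the de Rham class of a product of two Eisenstein series. Outside the critical strip one of them has weight $\le 0$ and continues analytically across the supersingular locus. The formula determines the class in the whole cohomology of the modular curve, with no hypothesis on $p$, on the level or on the slope. One degenerate case at $j=0$ is excluded; there the logarithm need not exist.
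\end{abstract}
\tableofcontents

\section{Notations and Introduction}
\subsection{Notations}
\subsubsection{Modular curves}
Fix a prime $p$, an integer $N\ge3$ prime to $p$, and integers $c,d>1$ prime to $6Np$. For $M=Np^m$ with $m\ge2$, let $Y\subset X$ be the open and the complete modular curves of full level $M$ over $\Q_p$, and let $E$ be the universal elliptic curve. We enlarge $m$ whenever convenient. This is harmless, since rational cohomology injects under pull-back.

Let $\omega\subset\cH$ be the canonical extensions to $X$ of the sheaf of invariant differentials and of $H^1_\dR(E/Y)$. Put $\cV_n=\Sym^n\cH$ and $\Omega=\Omega^1_X(\log\text{cusps})\cong\omega^2$. If $U$ is open in the rigid curve $X$, then $H^i_\dR(U,\cV_n)$ is the hypercohomology of $\nabla:\cV_n\to\cV_n\otimes\Omega$.

Near a cusp, $E$ is the Tate curve $\mathbb G_m/q^\Z$, with coordinate $z$. Put $\vartheta=q\frac d{dq}$, $\partial=z\frac d{dz}$, $\omega_0=dz/z$ and $\eta_0=\nabla_\vartheta\omega_0$. Then $\nabla\eta_0=0$ and $\omega_0^2=dq/q$. The Gauss--Manin connection defines the Maass--Shimura derivation $\delta$ on sections of the sheaves $\omega^r\otimes\cV_l$. It equals $\nabla$ on $\cV_l$, and
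\begin{equation}\label{MS}
\delta^l(f\omega_0^r)=\sum_{i=0}^l\binom li(r+l-1)\cdots(r+l-i)\,\vartheta^{l-i}f\cdot\omega_0^{r+2l-i}\eta_0^i .
\end{equation}

\subsubsection{Test functions}
Let $\mathbf A=\Q_p^2\times(N^{-1}\Z/\Z)^2$. It contains $(N^{-1}\Z[1/p])^2$ diagonally, and for $\alpha$ in this subgroup we put $Z_\alpha=\alpha+\Z_p^2$. The level structures identify $\Q_p^2$ with $V=V_pE$ and $\mathbf A/\Z_p^2$ with $E[Np^\infty]$. The map $x\mapsto(x/p^n)_n$ identifies $Z_\alpha$ with the set of compatible systems of $p^n$-division points of the torsion point $\alpha$.

A \emph{test function} is a locally constant function $\phi:\mathbf A\to\Q_p$ whose support is compact, avoids $0$, and lies in one fibre $\Q_p^2\times\{\epsilon\}$. We call $\epsilon$ its \emph{tame part} and view $\phi$ as a function on $\Q_p^2$. It is a linear combination of characteristic functions of sets $p^nZ_\alpha$. Its Fourier transform is $\hat\phi(y)=\int\phi(x)e^{2i\pi\det(x,y)}dx$; only the support of $\hat\phi$ will matter.

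Let $\Sigma(\phi)\subset\bP^1(\Q_p)$ be the open and closed set of lines on which $\phi$ vanishes identically. Thus $\ell\in\Sigma(\hat\phi)$ if and only if $\phi$ has integral zero on every translate of $\ell$. A pair $(\phi_1,\phi_2)$ is \emph{transverse} if $\Sigma(\phi_1)$ and $\Sigma(\phi_2)$ cover $\bP^1(\Q_p)$ and meet. Any locally constant function with compact support in $\GL_2(\Q_p)\subset\Q_p^2\times\Q_p^2$ is a sum of products $\phi_1\otimes\phi_2$ of transverse pairs.

\subsubsection{$p$-adic objects}
For a non-empty open and closed $\Sigma\subset\bP^1(\Q_p)$, let $X_\Sigma\subset X$ be the open set consisting of the whole supersingular locus together with the points where the Tate module of the multiplicative part of $E$ spans a line of $\Sigma$ (see \S\ref{tubes}). Put $X_\emptyset=\emptyset$ and $U(\phi)=X_{\Sigma(\phi)}$.

Let $\chi$ be the cyclotomic character, $t$ Fontaine's period, and $\langle\ ,\ \rangle:V\times V\to\Q_p(1)=\Q_pt$ the Weil pairing. For $k\ge2$ and $j\in\Z$ put
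\[V_{k,j}=\Sym^{k-2}V(2-j),\qquad W_{k,j}=H^1(Y_{\overline\Q_p},V_{k,j}).\]
Then $D_\dR(W_{k,j})=H^1_\dR(X,\cV_{k-2})$. Its $\Fil^0$ is zero for $j\le0$, is $H^0(X,\omega^k)$ for $1\le j\le k-1$, and is everything for $j\ge k$. We write $\exp$ and $\exp^*$ for the Bloch--Kato maps. The Hochschild--Serre map $H^2(Y,V_{k,j})\to H^1(\Q_p,W_{k,j})$ is normalised to send $a\cup b$ to $a\otimes b$ when $b$ comes from $H^1(\Q_p,\cdot)$. Finally, $\Gamma^*(j)=(j-1)!$ for $j\ge1$ and $\Gamma^*(j)=(-1)^j/(-j)!$ for $j\le0$.

\subsection{Introduction}
\subsubsection{Kato's Euler system}
The Siegel units define a measure $\mu_c$ on $\mathbf A\setminus\{0\}$ with coefficients in $H^1(\cdot,\Z_p(1))$ (\S\ref{siegel}). Fix $k_1,k_2\ge0$ and $j\in\Z$, and put $k=k_1+k_2+2$. Cup product and Soul\'e twisting give classes
\[\zK(\Phi)=\int\Phi(x,y)\,x^{k_1}y^{k_2}\langle x,y\rangle^{-j}\,\mu_c(x)\cup\mu_d(y)\ \in H^2(Y,V_{k,j}),\]
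which we also view in $H^1(\Q_p,W_{k,j})$. Here $\Phi$ is a sum of products of test functions, supported in $\GL_2(\Q_p)$ if $j\ge1$. The case $k_2=0$, with $\Phi$ supported in $\GL_2(\Z_p)$, is the distribution $z_{\mathbf{Kato},c,d}(k,j)$ of \cite{Co,W1}.

\subsubsection{The explicit reciprocity law}
The main result of \cite{W1} says that, for $k_2=0$ and $1\le j\le k-1$, the dual exponential of $\zK(\phi_1\otimes\phi_2)$ is the product of Eisenstein series
\begin{equation}\label{product}
\frac1{\Gamma^*(j)}\,F^{(k-j)}(\phi_1)\,E^{(j)}(\phi_2).
\end{equation}
For $j\ge k$ or $j\le0$, one of the two weights is $\le0$. We show that, for $r\le0$, the series $F^{(r)}(\phi)$ is analytic on $U(\phi)$ and the series $E^{(r)}(\phi)$ is analytic on $U(\hat\phi)$ (Proposition~\ref{series}). So \eqref{product} defines a de Rham class on an open subset of $X$. Exchanging the two factors gives a class on a second open subset, and the two subsets cover $X$. To state this, put
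\begin{equation}\label{defE}
\cE^{l,j}(\phi)=\frac1{\Gamma^*(j)}\begin{cases}\delta^lE^{(j-l)}(\phi)&\text{if }j\le0\text{ or }j>l,\\ \delta^{j-1}F^{(l-j+2)}(\phi)&\text{if }1\le j\le l.\end{cases}
\end{equation}
This is a section of $\omega^j\otimes\cV_l$. The series attached to $\phi_1$ are formed with $c$, and those attached to $\phi_2$ with $d$.

\begin{theo}\label{main}
Let $k_1,k_2\ge0$, $k=k_1+k_2+2$ and $j\in\Z$. Let $\phi_1,\phi_2$ be test functions.
\begin{itemize}
\item If $j\ge1$, assume that $(\phi_1,\phi_2)$ is transverse, and put $U_1=U(\phi_1)$, $U_2=U(\phi_2)$.
\item If $j\le0$, assume that $(\hat\phi_1,\hat\phi_2)$ is transverse and that the tame parts are non-zero, and put $U_1=U(\hat\phi_2)$, $U_2=U(\hat\phi_1)$.
\end{itemize}
There is a unique class $\zE\in H^1_\dR(X,\cV_{k-2})$ such that
\begin{align*}
\zE|_{U_1}&=\bigl[F^{(k_1+2-j)}(\phi_1)\,\cE^{k_2,j}(\phi_2)\bigr],\\
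\zE|_{U_2}&=(-1)^{j+1}\bigl[F^{(k_2+2-j)}(\phi_2)\,\cE^{k_1,j}(\phi_1)\bigr],
\end{align*}
and it satisfies
\[\exp^*\zK(\phi_1\otimes\phi_2)=\zE\quad(j\ge1),\qquad \zK(\phi_1\otimes\phi_2)=\exp\zE\quad(j\le0).\]
\end{theo}

For $k_2=0$, the form on $U_1$ is \eqref{product}, whatever $j$ is. For $j\ge1$, the theorem covers every $\Phi$ by linearity. For $j\le0$, the map $\exp$ is injective, so we obtain a class $\zE(\Phi)$ whenever $\hat\Phi$ is supported in $\GL_2(\Q_p)$. The other $\Phi$ are reached by summation.

\begin{theo}\label{sum}
Let $j\le0$, and let $\Phi$ be any sum of products of test functions with fixed non-zero tame parts. Define $\Phi_n$ by $\hat\Phi_n=\hat\Phi\cdot1_{v_p(\det)=n}$. Then $\sum_n\zE(\Phi_n)T^n$ is a rational function of $T$ with no pole at $T=1$, and
\[\zK(\Phi)=\exp\Bigl(\sum_n\zE(\Phi_n)T^n\Big|_{T=1}\Bigr).\]
\end{theo}

A zero tame part reduces to a non-zero one by a finite formula, except when $j=0$ and the corresponding $k_i$ is $0$. In that case the class need not lie in the image of $\exp$ (\S\ref{tame}), and we give no general formula.

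\subsubsection{Earlier work}
In the critical strip the law is due to Kato \cite[Th.~9.5]{Ka2}. Colmez \cite{Co} sketched a proof by $q$-expansions, which Wang \cite{W1} carried out for a dual exponential defined on a disc around a cusp; see also \cite{CW}. Wang \cite{W2} then let $k$ vary over weight space, still with values in $q$-expansions, and specialised to $k\ge j+1$. For $j\ge k$ a computation near a cusp is not enough: the dual exponential is then only a de Rham class, and on a disc such a class is determined by its residue.

For $j\le0$ the classes are cup products of Eisenstein classes. Their regulators are related to $p$-adic $L$-values in \cite{Ge,Br,Ni,BD}. These formulas concern forms of finite slope and use Kato's law with Perrin-Riou's theory, or syntomic calculations on the ordinary locus \cite{Be,BK}. For forms of arbitrary type at $p$, Rodrigues Jacinto \cite{RJ} interpolates dual exponentials and logarithms of Kato's classes by a vector-valued $p$-adic $L$-function. To our knowledge, these vectors had not been computed in terms of Eisenstein series outside the critical strip. Theorems~\ref{main} and \ref{sum} are identities in the whole of $H^1_\dR$, so they include the forms that are supercuspidal at $p$.

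\subsubsection{Overview of the method}
$\bullet$ Let $j\ge1$. A vector $x\in V$ with non-zero Hodge--Tate image determines a retraction $s_x:\cO\B_\dR^+\to\B_\dR^+$. Inserting $s_x$ into the integral defining $\zK$ lifts $\exp^*\zK$ to a canonical differential form on $U_1$. This form is determined by its $q$-expansion, which we compute by the method of \cite{Co,W1}. The lift is in the spirit of the overconvergent Eichler--Shimura maps of \cite{AI,RC}. Powers of the Hodge--Tate map are used to continue Eisenstein series in \cite{GHH}.

$\bullet$ Let $j\le0$. The Eisenstein class of $\phi$ is trivial on $U(\hat\phi)$ after extending coefficients to $\B_e$. This follows from the homotopy invariance of $\B_e$-cohomology, an idea we take from Le Bras \cite{LB2}, applied to the polylogarithm as described by Kings \cite{Ki}. The two trivialisations then give the logarithm of the cup product, as in Besser's product formula \cite{Be}. Theorem~\ref{sum} is an argument of Godement--Jacquet type.

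\section{Kato's Euler system}
\subsection{Siegel units}\label{siegel}
By \cite[Prop.~1.3]{Ka2}, every elliptic curve carries a canonical function $\theta_c$ with divisor $c^2(0)-E[c]$. These functions are compatible with norms along isogenies of degree prime to $c$. On the Tate curve,
\begin{equation}\label{theta}
\theta_c(q,z)=q^{\frac{c^2-1}{12}}(-z)^{\frac{c-c^2}2}\frac{\gamma_q(z)^{c^2}}{\gamma_q(z^c)},\qquad
\gamma_q(z)=\prod_{n\ge0}(1-q^nz)\prod_{n\ge1}(1-q^nz^{-1}).
\end{equation}
The Kummer classes of the units $\theta_c(x/p^n)$, for $x\in Z_\alpha$, form a class $\mu_c\in H^1(Y,\Z_p[[Z_\alpha]](1))$. We extend $\mu_c$ to the sets $p^nZ_\alpha$ by invariance under multiplication by $p$. For $n\ge0$ put
\[\Eis^n(\phi)=\int\phi(x)\,x^n\,\mu_c(x)\in H^1(Y,\Sym^nV(1)).\]

The group $G=\GL_2(\Q_p)$ acts by isogenies on the tower of curves $Y(Np^m)$, and $\mu_c$ is equivariant. We twist the action on $V_{k,j}$ by the power of $|\det|$ that makes $x^{k_1}y^{k_2}\langle x,y\rangle^{-j}$ equivariant. Then $\zK$ is equivariant. If $p^f\equiv1\bmod N$, the scalar $p^f$ acts trivially on the curves, and acts on $W_{k,j}$ by $p^{f(k-2-2j)}$.

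\subsection{Eisenstein series}
At a cusp, choose coordinates on $\mathbf A$ in which $\alpha$ is the point $q^{\alpha_1}\zeta^{\alpha_2}$, where $\zeta^b=e^{2i\pi b}$. The multiplicative line is then $x_1=0$. Let $s\ge0$ and $r\in\Z$, with $\alpha_1\notin\Z_p$ if $r<0$. Put
\[G^{r,s}_\alpha=\lim_{n\to\infty}\ \sum_{a\in\alpha_1+\Z,\ 0\le a<p^n}a^r\,(\partial^{s+1}\log\theta_c)(q^{p^n},q^a\zeta^{\alpha_2}).\]
By norm compatibility and \eqref{theta}, this is the integral of $a^r$ against a measure on $\alpha_1+\Z_p$ with values in bounded power series in $q^{1/M}$. Norm compatibility also shows that the rule $p^nZ_\alpha\mapsto p^{n(r-s-1)}G^{r,s}_\alpha$ extends linearly to a series $G^{r,s}(\phi)$. Differentiating term by term gives $\vartheta G^{r,s}=G^{r+1,s+1}$. Up to its constant term, $G^{r,s}_\alpha$ equals $c^{1+s-r}S^{r,s}_{c\alpha}-c^2S^{r,s}_\alpha$, where
\[S^{r,s}_\alpha=\sum_{a\in\alpha_1+\Z,\ b\in\Z,\ ab>0}\operatorname{sgn}(a)\,a^rb^s\,\zeta^{b\alpha_2}q^{ab}.\]

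\begin{prop}\label{series}
Let $\phi$ be a test function.
\begin{enumerate}
\item[(i)] For $r\ge1$, the series $G^{0,r-1}(\phi)$ and $G^{r-1,0}(\phi)$ are the $q$-expansions of modular forms $E^{(r)}(\phi)$ and $F^{(r)}(\phi)$ of weight $r$.
\item[(ii)] For $r\le0$, there is a section $F^{(r)}(\phi)$ of $\omega^r$ on $U(\phi)$ with $q$-expansion $G^{r-1,0}(\phi)$ at each cusp of $U(\phi)$.
\item[(iii)] Assume that the tame part is non-zero. For $r<0$, there is a unique section $E^{(r)}(\phi)$ of $\omega^r$ on $U(\hat\phi)$ with $\vartheta^{1-r}E^{(r)}(\phi)=F^{(2-r)}(\phi)$ at each cusp. If $\phi=\sum a_\alpha1_{p^nZ_\alpha}$, then $E^{(0)}(\phi)=\sum a_\alpha\log\theta_c(\alpha)$ is analytic on $U(\hat\phi)$ and satisfies the same equation.
\end{enumerate}
\end{prop}

For $r\ge1$, the form $E^{(r)}$ is the value of $\partial^r\log\theta_c$ at a torsion point, and $F^{(1)}=E^{(1)}$. The remaining assertions are proved in Lemma~\ref{HTreal} and Proposition~\ref{trivial}. The forms in (i) are the classical series of \cite[\S2.1]{W1}, up to a common sign. For $j\ge1$, formulas \eqref{MS} and \eqref{defE} give
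\begin{equation}\label{qE}
\cE^{l,j}(\phi)=\sum_{i=0}^{\min(l,j-1)}\binom li\frac{G^{l-i,j-1-i}(\phi)}{(j-1-i)!}\,\omega_0^{j+l-i}\eta_0^i .
\end{equation}

\subsection{Gluing de Rham classes}\label{tubes}
For $\ell\in\bP^1(\Z/p^m)$, let $X_\ell\subset X$ be the open set where the corresponding cyclic subgroup of $E[p^m]$ lies in the formal group. Each connected component of $X$ has a regular model whose special fibre is a union of irreducible Igusa curves. They are indexed by the $\ell$, and any two of them meet exactly in the set of all supersingular points \cite[Th.~13.7.6]{KM}. The set $X_\ell$ is the tube of the curve indexed by $\ell$, and it contains cusps. If $\Sigma$ is a union of classes modulo $p^m$, then $X_\Sigma=\bigcup_{\ell\in\Sigma}X_\ell$.

\begin{lemma}\label{glue}
Let $\Sigma\ne\emptyset$.
\begin{enumerate}
\item[(i)] $X_\Sigma$ meets each connected component of $X$ in a connected set.
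\item[(ii)] A section of $\omega^r$ on $X_\Sigma$, with $r\neq0$, whose $q$-expansions are all constant is zero. For $n>0$, we have $H^0_\dR(X_\Sigma,\cV_n)=0$.
\item[(iii)] If $\Sigma_1,\Sigma_2$ cover $\bP^1(\Q_p)$ and meet, then a class in $H^1_\dR(X,\cV_n)$ is determined by its restrictions to $X_{\Sigma_1}$ and $X_{\Sigma_2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) In a normal model, the tube of a connected closed subset is connected, because its power-bounded functions are the functions on the formal completion \cite[Th.~7.4.1]{dJ}.

(ii) Suppose the section is non-zero on a component. By (i), its $q$-expansions there are non-zero constants. Take its norm from the ordinary part of one $X_\ell$ to the ordinary locus of level $N$. We obtain a $p$-adic modular form of non-zero weight with constant non-zero $q$-expansion, which is impossible \cite[Cor.~4.4.2]{Kz}. Next, a horizontal section of $\cV_n$ near a cusp is a constant multiple of $\eta_0^n$. So its image in $\omega^{-n}$ has constant $q$-expansions, and the section vanishes.

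(iii) By (i) and (ii), every horizontal section on $X_{\Sigma_1}\cap X_{\Sigma_2}=X_{\Sigma_1\cap\Sigma_2}$ extends to $X$. Now apply Mayer--Vietoris.
\end{proof}

If $\Sigma\ne\bP^1(\Q_p)$, then $X_\Sigma$ is an increasing union of affinoids $X'$. A class in $H^1_\dR(X_\Sigma,\cV_n)$ is determined by its restrictions to them, since the spaces $H^0_\dR(X',\cV_n)$ are finite-dimensional and so have no $\varprojlim^1$.

\section{Fontaine's sheaves}
\subsection{The Poincar\'e lemma}
We work on the pro-Kummer \'etale site of $X$, with the log structure given by the cusps. Local systems on $Y$ extend to this site with the same cohomology. They also extend across the cusps on the product of an open subset of $X$ with a disc \cite[Cor.~6.3.4]{DLLZ1}. Write $\B^+,\B,\cO\B^+,\cO\B$ for the logarithmic de Rham period sheaves. We use the following facts from \cite[\S\S6--7]{Sc1} and \cite[\S\S2--3]{DLLZ2}.

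(A) Locally $\cO\B^+=\B^+[[u]]$, where $u=\log(\tilde q/q)$, $q$ is a logarithmic coordinate and $\tilde q$ is its Teichm\"uller lift. We have $\Fil^1\cO\B^+=(t,u)$ and $\nabla u=-dq/q$. The sheaves $\gr^1\cO\B^+$ and $\hat\cO(i)$, for $i\ne0,1$, have zero derived direct image on the analytic site.

(B) Let $\cV$ be a filtered bundle with logarithmic connection, $\DR$ its de Rham complex, and $\mathbb F^a=\Fil^a(\cV\otimes\cO\B)^{\nabla=0}$. For $X'\subset X$ quasi-compact open and $-\infty\le a<b\le\infty$,
\[H^i(X',\mathbb F^a/\mathbb F^b)=\mathbb H^i(X',\Fil^a\DR/\Fil^b\DR)\oplus\mathbb H^{i-1}(X',\Fil^a\DR/\Fil^b\DR)\cup\log\chi .\]
This is compatible with products and with connecting maps.

(C) For a local system $\bL$, we have $H^i(X_{\C_p},\bL\otimes\B^+)=H^i(Y_{\overline\Q_p},\bL)\otimes B_\dR^+$. The comparison isomorphism for $W_{k,j}$ is the one induced by the Poincar\'e lemma.

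In particular, for a vector bundle $\cF$ on an affinoid $X'$,
\begin{equation}\label{H12}
H^0(X',\cF\otimes\Omega)=H^1(X',\cF\otimes\hat\cO(1))\xrightarrow[\ \sim\ ]{\cup\log\chi}H^2(X',\cF\otimes\hat\cO(1)),
\end{equation}
and the Kummer class of $g$ corresponds to $d\log g$. By (B), (C) and Kato's description of $\exp^*$ \cite[II.1.2.4]{Ka1}, the image of $z\in H^2(Y,V_{k,j})$ in $H^2(X,V_{k,j}\otimes\B)$ is
\begin{equation}\label{expstar}
\exp^*(z)\cup\log\chi .
\end{equation}

\subsection{The Hodge--Tate map and the retraction $s_x$}
Filter $\cH$ by $\Fil^{-1}=\cH$, $\Fil^0=\omega$, $\Fil^1=0$. The comparison isomorphism embeds $V$ in $\Fil^0(\cH\otimes\cO\B)^{\nabla=0}$. On the Tate curve, let $e_1=(q^{1/p^n})_n$ and $e_2=(\zeta^{1/p^n})_n$. We normalise signs by
\begin{equation}\label{periods}
e_1=\omega_0+u\eta_0,\qquad e_2=t\eta_0,\qquad\langle e_1,e_2\rangle=t,\qquad\langle\omega_0,\eta_0\rangle=1.
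\end{equation}
Put $\bM_n=(\cV_n\otimes\cO\B^+)^{\nabla=0}$. By (A), $\bM_n\otimes_{\B^+}\cO\B^+=\cV_n\otimes_\cO\cO\B^+$. The sheaves $t^a\bM_n$ are the $\mathbb F^a$ of (B) for the trivial filtration on $\cV_n$. Since $\Fil^1\cH=0$, we have $\Sym^nV\subset\bM_n$.

For $x\in V$, the reduction of $x$ modulo $\Fil^1\cO\B^+$ is the Hodge--Tate image $\HT(x)\in\omega\otimes\hat\cO$. At a geometric point, the kernel of $\HT$ on $V$ is spanned by the Tate module of the multiplicative part of $E$ \cite[III.3.6--7]{Sc2}. Hence $\HT(x)$ is invertible on $U(\phi)$ when $x$ lies in the support of $\phi$.

Let $w(x)$ be the image of $x$ in $(\cH/\omega)\otimes\Fil^1\cO\B^+$, and trivialise $\omega$ locally. Since $x$ is horizontal, the Kodaira--Spencer isomorphism shows that $\partial w(x)/\partial u$ is a unit wherever $\HT(x)$ is. There $\cO\B^+=\B^+[[w(x)]]$. So there is a unique filtered homomorphism of $\B^+$-algebras
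\[s_x:\cO\B^+\to\B^+\quad\text{with}\quad s_x(w(x))=0.\]
It is Galois equivariant in $x$. At a cusp, \eqref{periods} gives
\begin{equation}\label{sx}
\HT(x)=x_1\omega_0,\qquad s_x(u)=-x_2t/x_1 .
\end{equation}

\subsection{The sheaves $\bD_j$}
For $j\ge1$, put
\[\bD_j=\mathcal Hom_{\B^+}(\cO\B^+/\Fil^j,\ \B/t^2\B^+).\]
This is an $\cO\B^+$-module through the source. We have $\bD_1=\hat\cO(1)$ and $t^{2-j}s_x\in\bD_j$. Moreover $g\cdot(bs_x)=s_x(g)\,bs_x$ for $g\in\cO\B^+$ and $b\in t^{2-j}\B^+$.

\begin{lemma}\label{acyclic}
For a vector bundle $\cF$ on an affinoid $X'$, the inclusion $\bD_1\subset\bD_j$ induces isomorphisms $H^i(X',\cF\otimes\hat\cO(1))\cong H^i(X',\cF\otimes\bD_j)$.
\end{lemma}
\begin{proof}
By (A), $\bD_{r+1}/\bD_r=(\gr^r\cO\B^+)^\vee(1)$, and $\gr^r=\Sym^r\gr^1$ has the basis $t^iu^{r-i}$. So this quotient has graded pieces $\hat\cO(1-i)\otimes\Omega^{\otimes(i-r)}$, for $0\le i\le r$. The pieces with $i\ge2$ are acyclic. The pieces $i=0,1$ form a subsheaf isomorphic to $(\gr^1)^\vee(1)\otimes\Omega^{\otimes(1-r)}\cong\gr^1\otimes\Omega^{\otimes(-r)}$, which is acyclic too.
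\end{proof}

\subsection{The sheaf $\B_e$ on a disc}
For $S$ affinoid perfectoid, let $\mathbf B(S)=\varprojlim_I\mathbf B_I(S)$ be the ring of functions on the cover $Y_S$ of the relative Fargues--Fontaine curve. Put $\B_e=\varinjlim_ht^{-h}\mathbf B^{\varphi=p^h}$. We use the fundamental exact sequence \cite[Appendix]{LB1}
\begin{equation}\label{fund}
0\to\Q_p\to\B_e\to\B/\B^+\to0,
\end{equation}
and the vanishing $H^1_v(S,\mathbf B^{\varphi=p^h})=0$ for $h\ge1$ \cite[Prop.~II.2.1 and II.2.5]{FS}.

\begin{prop}\label{transport}
Let $X'\subset X$ be affinoid and let $\Delta$ be the open unit disc. Let $\bL$ be a local system on $X'\times\Delta$ which is a successive extension of local systems pulled back from $X'$. For two sections $s,s':X'\to X'\times\Delta$, there is a canonical isomorphism $s^*\bL\otimes\B_e\cong s'^*\bL\otimes\B_e$. It is functorial, compatible with tensor products, and independent of the coordinate on $\Delta$. It is the identity if $\bL$ comes from $X'$.
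\end{prop}
\begin{proof}
Let $S$ be a log affinoid perfectoid over $X'_{\C_p}$ on which the graded pieces are trivial. Its log structure is divisible, so $\bL$ becomes an ordinary unipotent local system on $S\times\Delta$. We use the $v$-topology. Let $\Delta'\subset\Delta''$ be closed discs over $S$ centred at $0$, with different radii. We claim that
\[H^0(\Delta'',\B_e)=\B_e(S),\quad\text{and}\quad H^1(\Delta'',\B_e)\to H^1(\Delta',\B_e)\text{ is zero}.\]
By induction on the rank, the claim implies that $\bL\otimes\B_e$ is free on every closed disc in $S\times\Delta$. Its sections on a large disc then map isomorphically to the fibres along $s$ and $s'$. The resulting isomorphism is functorial in $S$ and has the stated properties.

To prove the claim, let $z$ be a coordinate of radius $1$ on $\Delta''$. Let $\tilde\Delta$ be the affinoid perfectoid cover given by $z^{1/p^\infty}$, and let $\gamma$ generate its group $\Z_p(1)$. The map $\Z_p(1)\times\tilde\Delta\to\tilde\Delta\times_{\Delta''}\tilde\Delta$ is surjective, so $\gamma$-invariant sections descend. An element of $\mathbf B_I(\tilde\Delta)$ is a series $\sum b_i[z]^i$, with $i\in\Z[1/p]_{\ge0}$ and $b_i\to0$ in $\mathbf B_I(S)$. The operator $\gamma-1$ multiplies $[z]^i$ by $[\varepsilon]^i-1$, where $t=\log[\varepsilon]$. For $i\ne0$, this element divides $t$ in $\mathbf B(\C_p)$. As $t$ is not a zero divisor, we obtain the assertion on $H^0$.

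A $\B_e$-torsor on $\Delta''$ has a section $\sigma$ on $\tilde\Delta$. Write $\gamma\sigma-\sigma=t^{-h}\sum b_i[z]^i$, with $\varphi(b_i)=p^hb_{pi}$. We have $b_0=0$ because $\gamma$ fixes the origin. The Gauss norms on $\mathbf B(\C_p)$ are multiplicative. Moreover, $([\varepsilon]^{p^v}-1)/p^v\to t$ as $v\to+\infty$, and the norm of $[\varepsilon]^{p^v}-1$ tends to $1$ as $v\to-\infty$. Hence
\[\bigl|t/([\varepsilon]^i-1)\bigr|_I\le C_I\max(1,|i|_p^{-1})\le C_I\max(1,i).\]
So the series
\[b'=t^{-h-1}\sum_{i>0}b_i\,\frac t{[\varepsilon]^i-1}\,[z]^i\]
converges over $\Delta'$, for every $I$. It is fixed by $\varphi$, and $\sigma-b'$ is $\gamma$-invariant.
\end{proof}

\section{Cohomology of the group $P_m$}
Fix a cusp and let $K=\Q_p(\zeta^{1/M})$. Let $D$ be the disc $|q|\le|p|$ around the cusp, with coordinate $q^{1/M}$. Let $\tilde D$ be the cover obtained by adjoining all $q^{1/Mp^n}$ and $\zeta^{1/Mp^n}$, with group $P_m$. Let $\bar D$ be the universal Kummer \'etale cover, with group $\Pi$. The Kummer cocycle $c_q$ of $q$ and the character $\chi$ identify $P_m$ with $p^m\Z_p\rtimes(1+p^m\Z_p)$. Write $\tilde q^a$ and $\tilde\zeta^b=\zeta^be^{bt}$ for the Teichm\"uller lifts. Then
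\begin{equation}\label{action}
\sigma(\tilde q^a\tilde\zeta^b)=\tilde q^a\tilde\zeta^b\,[\varepsilon]^{ac_q(\sigma)+b(\chi(\sigma)-1)}.
\end{equation}
Both covers are affinoid perfectoid, and $\bD_j$ is a finite extension of $\hat\cO$-vector bundles. So $\bD_j(\bar D)$ and $\bD_j(\tilde D)$ are Banach spaces, and
\[H^i(D,\bD_j)=H^i(\Pi,\bD_j(\bar D))=H^i(P_m,\bD_j(\tilde D)).\]
For $i=1,2$, this group is $\Omega(D)$, by Lemma~\ref{acyclic} and \eqref{H12}. The form $g\,dq/q$ corresponds to $g\,tc_q$ and to $g\,tc_q\cup\log\chi$ respectively.

\begin{lemma}\label{bounded}
For $i=1,2$, a bounded set of continuous $i$-cocycles of $\Pi$ with values in $\bD_j(\bar D)$ has bounded image in $\Omega(D)$.
\end{lemma}
\begin{proof}
The explicit cocycles above and the coboundaries give a continuous surjection of Banach spaces $\Omega(D)\oplus C^{i-1}\to Z^i$. Apply the open mapping theorem.
\end{proof}

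Let $\bD_j^0\subset\bD_j(\tilde D)$ be the space of functionals that send each $u^i$ into $\Q_p[t,t^{-1}]/t^2\Q_p[t]$. It is finite-dimensional over $\Q_p$ and stable under $t$ and $P_m$. As a representation, it is a successive extension of Tate twists. The next lemma provides our substitute for the normalised Tate trace of \cite{W1}.

\begin{lemma}\label{trace}
There is a continuous, $\cO(D)$-linear, $P_m$-equivariant retraction $\bR:\bD_j(\tilde D)\to\cO(D)t$. It induces an isomorphism on $H^2(P_m,\cdot)$ and has the following properties.
\begin{enumerate}
\item[(i)] $\bR(\tilde q^a\tilde\zeta^b\,\bD_j^0)=0$ unless $a,b\in M^{-1}\Z$.
\item[(ii)] Let $x_1\ne0$, $g\in\cO(D)$ and $i\ge2-j$. Then $\bR(s_x(g)\,t^is_x)$ is $gt$ if $i=1$, and $0$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\tau$ and $\gamma$ generate the two factors of $P_m$. For a Banach representation $A$, Hochschild--Serre gives
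\[H^2(P_m,A)=A/A',\qquad A'=(\tau-1)A+(\gamma-\chi(\gamma))A\]
(compare \cite[Lemme~4.2]{W1}). For $A=\bD_j(\tilde D)$, the description of $H^2$ above gives $A=\cO(D)t\oplus A'$. Let $\bR$ be the projection. It is continuous by the open mapping theorem, and $\bR\circ\sigma=\chi(\sigma)\bR$.

(i) If $(a,b)\notin(M^{-1}\Z)^2$, choose $\sigma$ for which the exponent in \eqref{action} lies in $p^{-1}\Z_p^\times$. On the finite-dimensional $K$-space $K\tilde q^a\tilde\zeta^b\bD_j^0$, each eigenvalue of $\sigma$ is a primitive $p$-th root of unity times a power of $\chi(\sigma)$. So $\sigma-\chi(\sigma)$ is bijective on this space, and $\bR$ kills it.

(ii) We have $s_x(g)t^is_x=g\cdot t^is_x$, so we may assume $g=1$. For $i=1$, the element $ts_x$ is $t\in\bD_1$. The stabiliser of $x$ contains an element $\sigma$ with $\chi(\sigma)\ne1$, and $\sigma(t^is_x)=\chi(\sigma)^it^is_x$. This gives the vanishing for $i\ne1$.
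\end{proof}

\begin{lemma}\label{HTreal}
Let $r\in\Z$. Under \eqref{H12}, the integral $\int\phi(x)\HT(x)^r\mu_c(x)$ defines a section $F^{(r+2)}(\phi)$ of $\omega^r\otimes\Omega$, on $X$ if $r\ge0$ and on $U(\phi)$ in general. Its $q$-expansion is $G^{r+1,0}(\phi)$. For $r\ge0$, it is the image of $\Eis^r(\phi)$ in
\[H^1(X,\Sym^rV(1)\otimes\B^+)=H^0(X,\omega^r\otimes\Omega).\]
\end{lemma}
\begin{proof}
We may take $\phi=1_{Z_\alpha}$. On $D$, we have $\HT(x)=x_1\omega_0$, and $x_1$ is Galois invariant. By norm compatibility, the measure of the set $x_1\in a+p^n\Z_p$ is the Kummer class of $\theta_c(q^{p^n},q^a\zeta^{\alpha_2})$. The logarithmic derivative of this function is
\[a\,(\partial\log\theta_c)(q^{p^n},q^a\zeta^{\alpha_2})\,dq/q+O(p^n).\]
By Lemma~\ref{bounded}, the Riemann sums converge to the integral. This gives $G^{r+1,0}_\alpha$.

For the last assertion, apply (B) to the map $\Sym^rV(1)\otimes\B^+\to t\bM_r/t^2\bM_r=\cV_r\otimes\hat\cO(1)$. It sends $tx^r$ to $t\,\HT(x)^r$. On $H^1$, it induces the inclusion $\omega^r\otimes\Omega\subset\cV_r\otimes\Omega$.
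\end{proof}

\section{The explicit reciprocity law for $j\ge1$}
Put $\lambda=\exp^*\zK(\phi_1\otimes\phi_2)$. The uniqueness in Theorem~\ref{main} is Lemma~\ref{glue}(iii). Exchanging $(\phi_1,k_1,c)$ and $(\phi_2,k_2,d)$ multiplies $\zK$ by $(-1)^{j+1}$. So it suffices to compute $\lambda|_{U_1}$.

The proposed representative $F^{(k_1+2-j)}(\phi_1)\cE^{k_2,j}(\phi_2)$ is $G$-equivariant up to a power of $|\det|$. Indeed, this holds for $E^{(r)}$ by norm compatibility and for $F^{(r)}$ by Lemma~\ref{HTreal}, and $\delta$ commutes with isogenies up to their degree. Under $p^f$, the representative is homogeneous of degree $(k_1-j)+(k_2-j)$, as is $\zK$. So the two sides transform in the same way under $G$. After subdividing the supports and translating by $G$, we may therefore assume that
\[\phi_1=1_{Z_\alpha},\quad\phi_2=1_{Z_\beta},\quad\text{where }p^m\alpha,\ p^m\beta\text{ form a basis of }\Z_p^2.\]

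\subsection{Construction of a differential form}
Put $\cF=\cV_{k-2}\otimes_\cO\bD_j=\bM_{k-2}\otimes_{\B^+}\bD_j$. Over $U_1$, the formula
\[f(x,y)=\langle x,y\rangle^{-j}x^{k_1}y^{k_2}\otimes s_x\]
defines a section of $\cF(-2)$ on the pro-Kummer \'etale cover $Z_\alpha\times Z_\beta$. Integration against it is a morphism $\Z_p[[Z_\alpha\times Z_\beta]](2)\to\cF$. For every affinoid $X'\subset U_1$, Lemma~\ref{acyclic} and \eqref{H12} give
\[\xi=\int f(x,y)\,\mu_c(x)\cup\mu_d(y)\ \in H^2(X',\cF)=H^0(X',\cV_{k-2}\otimes\Omega).\]
These sections are compatible with restriction, so they define $\xi$ on $U_1$.

\begin{prop}\label{lift}
We have $\lambda|_{U_1}=[\xi]$.
\end{prop}
\begin{proof}
Write $\bM=\bM_{k-2}$. Evaluating functionals at $1$ gives a morphism $\cF\to\bM[1/t]/t^2\bM$. By (B), the $H^2$ of the target on $X'$ is $H^1_\dR(X',\cV_{k-2})\cup\log\chi$. On $\cV_{k-2}\otimes\bD_1$, the morphism is the inclusion of $t\bM/t^2\bM$, so it sends $\xi$ to $[\xi]\cup\log\chi$. On the other hand $s_x(1)=1$, so it sends $f$ to the integrand of $\zK$. By \eqref{expstar}, it therefore sends $\xi$ to $\lambda|_{X'}\cup\log\chi$. Now let $X'$ exhaust $U_1$.
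\end{proof}

\subsection{Application to Kato's Euler system}
Every component of $U_1$ contains a cusp of $U_1\cap U_2$. By Lemma~\ref{glue}(i) and \eqref{qE}, it remains to prove the following.

\begin{prop}\label{qexp}
At a cusp where $\alpha_1,\beta_1\notin\Z_p$, we have
\[\xi=G_\alpha^{k_1+1-j,0}\sum_{i=0}^{\min(k_2,j-1)}\binom{k_2}i\frac{G_\beta^{k_2-i,j-1-i}}{(j-1-i)!}\,\omega_0^{k-2-i}\eta_0^i\,\frac{dq}q .\]
\end{prop}

We trivialise $\cV_{k-2}$ on $D$ by the monomials in $\omega_0,\eta_0$, and extend $\bR$ and $\bD_j^0$ to $\cF$ accordingly. Fix Galois-stable lattices in the Banach spaces that occur. Below, $\equiv$ means congruence modulo $p^{n-C}$ times the lattice, and \emph{bounded} means contained in $p^{-C}$ times the lattice. The constant $C$ is independent of $n,x,y$, and is increased finitely many times.

\subsubsection{Construction of a $2$-cocycle}
An element $\sigma\in P_m$ sends $(x_1,x_2)$ to $(x_1,\ x_2+x_1c_q(\sigma)+x_2(\chi(\sigma)-1))$. Since $p^m\alpha,p^m\beta$ form a basis, all stabilisers on $(Z_\alpha\times Z_\beta)/p^n$ equal $P_{m+n}$. The orbits are represented by the set $R_n$ of pairs
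\[x=(x_1,\alpha_2),\quad y=(y_1,\beta_2),\qquad x_1\in\alpha_1+\Z,\quad y_1\in\beta_1+\Z,\quad 0<x_1,y_1<p^n .\]
Let $\Pi_n\subset\Pi$ be the inverse image of $P_{m+n}$. Let $\kappa_x,\kappa_y:\Pi_n\to\Z_pt$ be Kummer cocycles of $\theta_c(x/p^n)$ and $\theta_d(y/p^n)$. By \eqref{periods} and \eqref{sx}, $t^2f$ is an analytic function of $(x,y)$ with values in the finite-dimensional space $\cF^0$. In particular it is Lipschitz. Shapiro's lemma gives
\begin{equation}\label{riemann}
\xi\equiv\sum_{(x,y)\in R_n}\cor_{\Pi_n}^{\Pi}\bigl(f(x,y)\,\kappa_x\cup\kappa_y\bigr).
\end{equation}
This is an equality in $H^2(\Pi,\cdot)$ with coefficients in a lattice of $\cF(\bar D)$ modulo $p^{n-C}$.

\subsubsection{Descent from $\bar D$ to $\tilde D$}
Put $z_x=q^{x_1/p^n}\zeta^{x_2/p^n}$. We have $\gamma_q(qz)=-z^{-1}\gamma_q(z)$ and $cx_1/p^n\notin\Z$. So \eqref{theta} can be written as
\[\theta_c(q,z_x)=\pm q^{a_0}z_x^{b_0}\,g,\qquad g=\prod_{\nu\ge1}(1-\fm_\nu)^{e_\nu},\qquad\fm_\nu=q^{a_\nu}z_x^{b_\nu}.\]
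Here $a_\nu,b_\nu,e_\nu$ are integers. For $\nu\ge1$, we have $b_\nu\in\{\pm1,\pm c\}$, and the exponents $a_\nu+b_\nu x_1/p^n$ are positive and tend to infinity. The sign contributes only $2$-torsion, which we absorb in $C$.

Let $\tilde g\in\mathbb A_{\inf}(\tilde D)^\times$ be the same product, formed with the Teichm\"uller lifts $\tilde\fm_\nu$. Let $[g^\flat]\in\mathbb A_{\inf}(\bar D)$ be the lift given by the chosen $p$-power roots of $g$. The quotient $[g^\flat]/\tilde g$ lies in $\mathbb A_{\inf}(\bar D)$ and is $1$ modulo $\Fil^1$. So its logarithm is bounded in $t\B^+/t^{j+1}$. Hence $\kappa_x$ differs by the coboundary of a bounded element from the cocycle of $P_{m+n}$ given by
\[\kappa'_x(\sigma)=\bigl(a_0c_q(\sigma)+b_0h_x(\sigma)\bigr)t-\sum_{\nu,\,i\ge1}e_\nu\,\tilde\fm_\nu^i\,\frac{e^{i(a_\nu c_q(\sigma)+b_\nu h_x(\sigma))t}-1}i,\]
where $h_x=p^{-n}(x_1c_q+x_2(\chi-1))$ takes values in $\Z_p$. All the terms are uniformly bounded, and the series converges. The same applies to $y$. We may thus replace $\kappa_x,\kappa_y$ by $\kappa'_x,\kappa'_y$ in \eqref{riemann}.

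\subsubsection{Descent from $\tilde D$ to $D$}
The group $P_{m+n}$ has cohomological dimension $2$. So each term $f\kappa'_x\cup\kappa'_y$ lifts to a class with coefficients in the lattice of $\cF(\tilde D)$. By Lemma~\ref{bounded}, the sum of the corestrictions of these lifts tends to $\xi$. By Lemma~\ref{trace}, we may compute it after applying $\bR$.

Put $\epsilon_n=p^{-2n}\,tc_q\cup\log\chi$. The group $H^2(P_{m+n},\Z_p(1))$ is free on $p^{-2m}\epsilon_n$. We have $\cor\epsilon_n=\epsilon_0$, because the index is $p^{2n}$. Consequently,
\begin{equation}\label{limit}
\text{if}\quad\bR(f\kappa'_x\cup\kappa'_y)\equiv A_{x,y}\,\epsilon_n,\quad\text{then}\quad\xi=\lim_{n\to\infty}\sum_{(x,y)\in R_n}A_{x,y}\,\frac{dq}q .
\end{equation}

The cochain $f\,\kappa'_x(\sigma)\,\sigma\kappa'_y(\sigma')$ is a convergent sum of terms in $\tilde q^a\tilde z_x^i\tilde z_y^{i'}\cF^0$, with $a,i,i'\in\Z$. By Lemma~\ref{trace}(i), $\bR$ kills such a term unless $(ix+i'y)/p^n\in(M^{-1}\Z)^2$. This condition means that $p^n$ divides both $i$ and $i'$. Since the $b_\nu$ are prime to $p$, we may keep in $\kappa'_x$ only the first term and the terms with $p^n\mid i$. As $c_q\equiv0$ on $P_{m+n}$, their sum is $\equiv h_x(\sigma)\,t\,g_x$, where
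\[g_x=b_0-\sum_{\nu,\,i\ge1}e_\nu b_\nu\tilde\fm_\nu^{p^ni}=(\partial\log\theta_c)(\tilde q^{p^n},\tilde q^{x_1}\tilde\zeta^{x_2}).\]
Define $g_y$ in the same way, with $\theta_d$. Both satisfy $\sigma g\equiv g$ for $\sigma\in P_{m+n}$. Finally, $h_x\cup h_y\equiv\det(x,y)\,p^{-2n}c_q\cup\log\chi$. We may therefore take
\begin{equation}\label{Axy}
A_{x,y}\,t=\bR\bigl(t\,\langle x,y\rangle\,g_xg_y\,f(x,y)\bigr).
\end{equation}

\subsubsection{Passage to the limit}
Put $w=\langle x,y\rangle/x_1\in\Q_p^\times t$. By \eqref{periods} and \eqref{sx}, $s_x$ sends $x$ to $x_1\omega_0$ and $y$ to $y_1\omega_0+w\eta_0$. Hence
\[\langle x,y\rangle f(x,y)=(x_1w)^{1-j}(x_1\omega_0)^{k_1}(y_1\omega_0+w\eta_0)^{k_2}\,s_x .\]
For $a\in M^{-1}\Z_{\ge0}$, we have $s_x(q^a)=\tilde q^ae^{ax_2t/x_1}$. It follows that
\[\tilde q^{x_1}\tilde\zeta^{x_2}=s_x(q^{x_1}\zeta^{x_2}),\qquad\tilde q^{y_1}\tilde\zeta^{y_2}=s_x(q^{y_1}\zeta^{y_2})\,e^w,\]
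and that $\tilde q^{p^n}$ and $s_x(q^{p^n})$ differ by a factor $\equiv1$. Taylor's formula gives
\begin{align*}
g_x&\equiv s_x\bigl((\partial\log\theta_c)(q^{p^n},q^{x_1}\zeta^{\alpha_2})\bigr),\\
g_y&\equiv\sum_{s=0}^{j-1}\frac{w^s}{s!}\,s_x\bigl((\partial^{s+1}\log\theta_d)(q^{p^n},q^{y_1}\zeta^{\beta_2})\bigr)\pmod{t^j}.
\end{align*}
By Lemma~\ref{trace}(ii), the map $\bR$ in \eqref{Axy} extracts the terms of degree $0$ in $w$. Thus
\begin{multline*}
A_{x,y}\equiv x_1^{k_1+1-j}\,(\partial\log\theta_c)(q^{p^n},q^{x_1}\zeta^{\alpha_2})\\
\times\sum_{i=0}^{\min(k_2,j-1)}\binom{k_2}i\frac{y_1^{k_2-i}\,(\partial^{j-i}\log\theta_d)(q^{p^n},q^{y_1}\zeta^{\beta_2})}{(j-1-i)!}\,\omega_0^{k-2-i}\eta_0^i .
\end{multline*}
Summing over $R_n$ gives the Riemann sums that define the series $G$. By \eqref{limit}, this proves Proposition~\ref{qexp}, and Theorem~\ref{main} for $j\ge1$.\qed

\begin{remark}
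Let $k_2=0$ and $1\le j\le k-1$. On $U_2$, formula \eqref{MS} gives $\delta^{j-1}F^{(2-j)}(\phi_2)=E^{(j)}(\phi_2)$. Integrating by parts $j-1$ times shows that the second form in Theorem~\ref{main} is cohomologous to the modular form \eqref{product}. So $\zE$ is the class of this modular form, and we recover the theorem of \cite{Ka2,W1}, for the Bloch--Kato map.
\end{remark}

\section{The explicit reciprocity law for $j\le0$}
Let $W$ be a de Rham representation of the Galois group of a $p$-adic field $K'$, with $\Fil^0D_\dR(W)=0$. It is potentially semistable, and by weak admissibility all its Frobenius slopes are $\le-1$. Hence
\begin{equation}\label{slopes}
H^0(K',W\otimes B_e)=0.
\end{equation}
In particular, $\exp:H^1_\dR(X,\cV_{k-2})\to H^1(\Q_p,W_{k,j})$ is injective for $j\le0$.

\subsection{Trivialisation of the Eisenstein classes}
Put $\bL_n=\Sym^nV(1)$. By (B), the sections of $\bL_n\otimes\B/\B^+$ are the sections $\Lambda$ of $\cV_n$ such that $\nabla\Lambda\in\omega^n\otimes\Omega$.

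\begin{prop}\label{trivial}
Let $n\ge0$, and let $\phi$ have non-zero tame part. The $\bL_n\otimes\B_e$-torsor defined by $\Eis^n(\phi)$ has a unique section on $U(\hat\phi)$. Its image $\Lambda_n(\phi)$ in $\bL_n\otimes\B/\B^+$ equals $\delta^nE^{(-n)}(\phi)$, for a section $E^{(-n)}(\phi)$ as in Proposition~\ref{series}(iii).
\end{prop}
\begin{proof}
A section of $\bL_n\otimes\B_e$ on an open subset of $X$ is a horizontal section of $\cV_n$. By \eqref{slopes}, it vanishes at every non-cuspidal classical point, so it is zero. This proves uniqueness, and reduces existence to the open sets $X_\ell$ with $\ell\in\Sigma(\hat\phi)$.

After scaling by a power of $p$, we may assume that $\phi$ is a combination of the $1_{Z_\alpha}$, with $M\alpha\in\Z^2$. Its sum over each coset of the cyclic subgroup $\ell$ is zero. So we may assume that $\phi=1_{Z_{\alpha'}}-1_{Z_\alpha}$ with $\alpha'-\alpha\in\ell$. Over $X_\ell$, both $\alpha$ and $\alpha'$ are sections of the bundle of open discs $\alpha+\hat E$, where $\hat E$ is the formal group. This bundle avoids $E[c]$, because the tame part of $c\alpha$ is non-zero and $\hat E$ has no torsion prime to $p$.

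Let $\mathcal Z\to E$ be the inverse limit of the covers $[p^i]:E\to E$. It is a $T_pE$-torsor, and so it defines an extension $0\to V\to\cL\to\Q_p\to0$ on $E$, with $\mathcal Z$ lying over $1\in\Q_p$. The Kummer classes of $\theta_c$ form a measure on $\mathcal Z$ over $E\setminus E[c]$. Integrating $x^n$ against it gives an extension
\[0\to\Sym^n\cL(1)\to\mathcal P\to\Q_p\to0\]
on $E\setminus E[c]$. The fibre of $\mathcal Z$ along $\alpha$ is $Z_\alpha$, and the inclusion $Z_\alpha\to V$ extends to a linear retraction $r_\alpha:\alpha^*\cL\to V$. By construction, $\Eis^n(1_{Z_\alpha})$ is the push-out of $\alpha^*\mathcal P$ by $r_\alpha$.

Apply Proposition~\ref{transport} to $\cL$ and $\mathcal P$ on $\alpha+\hat E$. The isomorphisms $\pi$ between the fibres along $\alpha$ and $\alpha'$ are canonical, so they glue over $X_\ell$. The map $r_{\alpha'}\pi-r_\alpha$ kills $V$. It is therefore a section of $V\otimes\B_e$ on $X_\ell$, and hence a horizontal section of $\cH$. By Lemma~\ref{glue}(ii), it is zero. So $\pi$ identifies the two push-outs after tensoring with $\B_e$. This proves existence.

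The connecting map of \eqref{fund} sends $\Lambda=\Lambda_n(\phi)$ to $\Eis^n(\phi)$. By (B) and Lemma~\ref{HTreal}, it follows that $\nabla\Lambda=F^{(n+2)}(\phi)$. Define $E^{(-n)}(\phi)$ to be the image of $(-1)^n\Lambda/n!$ in $(\cH/\omega)^n=\omega^{-n}$. At a cusp, write $\Lambda=\sum\Lambda^{(i)}\omega_0^{n-i}\eta_0^i$. The equation for $\nabla\Lambda$ reads
\[\vartheta\Lambda^{(0)}=F^{(n+2)}(\phi),\qquad\vartheta\Lambda^{(i)}=-(n-i+1)\Lambda^{(i-1)}\quad(1\le i\le n).\]
Hence
\begin{equation}\label{Lambda}
\Lambda^{(i)}=(-1)^i\,i!\binom ni\,\vartheta^{n-i}E^{(-n)}(\phi),\qquad\vartheta^{n+1}E^{(-n)}(\phi)=F^{(n+2)}(\phi).
\end{equation}
By \eqref{MS}, this says that $\Lambda=\delta^nE^{(-n)}(\phi)$. For $n>0$, the uniqueness of $E^{(-n)}(\phi)$ is Lemma~\ref{glue}(ii).

For $n=0$, put $g=\theta_c(\alpha')/\theta_c(\alpha)$. It is a ratio of two values of a unit on an open disc, so $|g-1|<1$ on $X_\ell$. The section of the torsor is then given by $\log[g^\flat]\in\mathbf B^{\varphi=p}$, and $\Lambda=\log g$.
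\end{proof}

\subsection{The cup product}
We now prove Theorem~\ref{main} for $j\le0$. Put $n_i=k_i-j$. The class $\zK(\phi_1\otimes\phi_2)$ is the image of $\Eis^{n_1}(\phi_1)\cup\Eis^{n_2}(\phi_2)$ under the Clebsch--Gordan map
\[\mathrm{CG}:\bL_{n_1}\otimes\bL_{n_2}\to V_{k,j},\qquad x^{n_1}\otimes y^{n_2}\mapsto x^{k_1}y^{k_2}\langle x,y\rangle^{-j}.\]
Use Godement resolutions, which are flasque and carry a cup product, and write $\mathrm d$ for their differential. Let $c_i$ be a cocycle representing $\Eis^{n_i}(\phi_i)$. By Proposition~\ref{trivial}, we have $c_i=\mathrm db_i$ on $U(\hat\phi_i)$, for a $0$-cochain $b_i$ of $\bL_{n_i}\otimes\B_e$ that reduces to $\Lambda_i=\Lambda_{n_i}(\phi_i)$ modulo $\B^+$. Extend $b_i$ to $X$ and put $c'_i=c_i-\mathrm db_i$. The two open sets cover $X$, so $c'_1c'_2=0$. Therefore
\[c_1c_2=-\mathrm d\beta,\qquad\beta=c'_1b_2-b_1c_2 .\]
So $\beta$ defines a class with coefficients in $\bL_{n_1}\otimes\bL_{n_2}\otimes\B/\B^+$. We have
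\[\beta=c_1b_2-\mathrm d(b_1b_2)\ \text{ on }U_1=U(\hat\phi_2),\qquad\beta=-b_1c_2\ \text{ on }U_2=U(\hat\phi_1).\]

Since $j\le0$, the de Rham complex of $V_{k,j}$ has $\Fil^0=0$. By (B),
\[H^1(X,V_{k,j}\otimes\B/\B^+)=H^1_\dR(X,\cV_{k-2})\oplus H^0_\dR(X,\cV_{k-2})\cup\log\chi .\]
Let $\lambda$ be the first component of $\mathrm{CG}(\beta)$. By (C), the cohomology of $X_{\C_p}$ with coefficients in $V_{k,j}\otimes\eqref{fund}$ is the geometric cohomology of $V_{k,j}$ tensored with the fundamental exact sequence of $\C_p$. The connecting map anticommutes with cup product by classes of degree one. So it induces $-\exp$ on $H^1_\dR$, and the second component dies in $H^1(\Q_p,W_{k,j})$. We conclude that $\zK(\phi_1\otimes\phi_2)=\exp\lambda$.

By the multiplicativity in (B) and Lemma~\ref{HTreal},
\[\lambda|_{U_1}=\bigl[\mathrm{CG}(F^{(n_1+2)}(\phi_1)\otimes\Lambda_2)\bigr],\qquad\lambda|_{U_2}=-\bigl[\mathrm{CG}(\Lambda_1\otimes F^{(n_2+2)}(\phi_2))\bigr].\]
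Expanding $y^{n_2}$ in the basis $\omega_0,\eta_0$ shows that, for $0\le i\le k_2$,
\[\mathrm{CG}\bigl(\omega_0^{n_1}\otimes\omega_0^{k_2-i}\eta_0^{i-j}\bigr)=\binom{k_2}i\binom{n_2}{i-j}^{-1}\omega_0^{k-2-i}\eta_0^i,\]
and that $\mathrm{CG}(\omega_0^{n_1}\otimes\cdot)$ kills the other monomials. By \eqref{Lambda}, the form on $U_1$ has the $q$-expansion
\[F^{(k_1+2-j)}(\phi_1)\sum_{i=0}^{k_2}\binom{k_2}i\frac{\vartheta^{k_2-i}E^{(j-k_2)}(\phi_2)}{\Gamma^*(j-i)}\,\omega_0^{k-2-i}\eta_0^i\,\frac{dq}q .\]
Since $\Gamma^*(j)/\Gamma^*(j-i)=(j-1)\cdots(j-i)$, formula \eqref{MS} identifies it with $F^{(k_1+2-j)}(\phi_1)\cE^{k_2,j}(\phi_2)$. Exchanging the two factors multiplies $\mathrm{CG}$ by $(-1)^j$, which gives the formula on $U_2$. This completes the proof of Theorem~\ref{main}.\qed

\subsection{Passage to arbitrary test functions}
Let $\cS$ be the space of locally constant $\Q_p$-valued functions with compact support on $\Q_p^2\times\Q_p^2$. Let $\cS^0$ be the subspace where $\hat\Phi$ is supported in $\GL_2(\Q_p)$. Cutting $\hat\Phi$ off by a set stable under $\Z_p^\times$ preserves the field of values of $\Phi$. Hence $\Phi_n\in\cS^0$ for every $\Phi\in\cS$. Cutting off by small cones shows that $\cS^0$ is spanned by the products $\phi_1\otimes\phi_2$ with $(\hat\phi_1,\hat\phi_2)$ transverse. So $\zE=\exp^{-1}\zK$ is defined and $G$-equivariant on $\cS^0$.

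\begin{lemma}\label{disjoint}
Over $\overline\Q_p\cong\C$, the smooth $G$-representations $\cS/\cS^0$ and $W_\infty=\varinjlim_mW_{k,j}$ have no common irreducible subquotient.
\end{lemma}
\begin{proof}
The singular matrices are the union of the planes $\ell\times\ell$. So $\Phi\in\cS^0$ if and only if its integrals over the cosets of all these planes vanish. Fix $\ell$, with stabiliser $B$. Integration along $\ell\times\ell$ embeds $\cS/\cS^0$ in the unnormalised induction $\operatorname{Ind}_B^G\rho$, where $\rho$ is a space of functions on $(\Q_p^2/\ell)^2$. An element of $B$ that acts by $a$ on $\ell$ and trivially on $\Q_p^2/\ell$ acts on $\rho$ by $|a|^2$.

An irreducible subquotient $\pi$ of this induction is not supercuspidal. Its Jacquet module shows that it is a subquotient of the normalised induction of a pair of characters $(\chi_1,\chi_2)$ with $\chi_1=|\cdot|^{3/2}$. If $\pi$ also occurs in $W_\infty$, then $(\chi_1\chi_2)(p)^f=p^{f(k-2-2j)}$ by \S\ref{siegel}. Hence
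\[|\chi_2(p)/\chi_1(p)|_\C=p^{k+1-2j}\ge p^{k+1}.\]
By Eichler--Shimura, $\pi$ comes up to twist from a cusp form or an Eisenstein series of weight $k$. In the first case, unitarity bounds this ratio by $p$. In the second case, the ratio is $p^{\pm(k-1)}$. Both are impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sum}]
Choose $m$ such that $\Phi$ is fixed by $K_m=1+p^m\mathrm M_2(\Z_p)$, and let $\mathbf T$ be the Hecke algebra of $(G,K_m)$. Let $I$ be the left ideal of the $h\in\mathbf T$ with $h\Phi\in\cS^0$. Let $J$ be the annihilator of $W_{k,j}=W_\infty^{K_m}$.

Suppose that $I+J\ne\mathbf T$. After extending scalars, $\mathbf T/(I+J)$ has a simple quotient. It is a subquotient of $(\cS/\cS^0)^{K_m}$. It is also a simple module over the finite-dimensional algebra $\mathbf T/J$, so it occurs in the faithful module $W_{k,j}$. This contradicts Lemma~\ref{disjoint}. Hence there is $h\in I$ acting as the identity on $W_{k,j}$, and
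\[\zK(\Phi)=\zK(h\Phi)=\exp\zE(h\Phi).\]

Put $Z(\Phi,T)=\sum_n\zE(\Phi_n)T^n$. This is a Laurent series with coefficients in the finite-dimensional space $H^1_\dR(X,\cV_{k-2})$. For $g\in G$, we have $(g\Phi)_n=g\,\Phi_{n+v_p(\det g)}$. So $Z(h\Phi,T)=h(T)Z(\Phi,T)$, where $h(T)$ is a Laurent polynomial with endomorphism coefficients and $h(1)=1$. Since $h\Phi\in\cS^0$, the series $Z(h\Phi,T)$ is a Laurent polynomial whose value at $T=1$ is $\zE(h\Phi)$. Therefore $Z(\Phi,T)=h(T)^{-1}Z(h\Phi,T)$ is rational, is regular at $T=1$, and has the required value there.
\end{proof}

\subsection{Points of $p$-power order}\label{tame}
Let $\beta\ne0$ be a point of $p$-power order in $E[M]$, and let $\ell_0\equiv1\bmod M$ be a prime not dividing $cd$. Norm compatibility for $[\ell_0]$ gives, at level $M\ell_0$,
\[(1-\ell_0^n)\,\Eis^n(1_{Z_\beta})=\ell_0^n\sum_{\epsilon\in E[\ell_0]\setminus\{0\}}\Eis^n(1_{Z_{\beta+\epsilon}}).\]
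The points on the right have non-zero tame part. Taking $n=k_i-j$, we see that a zero tame part reduces to Theorem~\ref{sum}, unless $j=k_i=0$.

In that last case the conclusion can fail. Indeed, $\prod_{\beta\in E[p]\setminus\{0\}}\theta_d(\beta)=p^{d^2-1}$. So for $j=k_2=0$, one of the classes $\zK$ is the cup product of $\Eis^{k-2}(\phi_1)$ with the Kummer class of $p^{d^2-1}$. Take a cusp where $F^{(k)}(\phi_1)$ has non-zero constant term. The residue of the class there is a non-zero multiple of the Kummer class of $p$, which is not in the image of $\exp$.

\end{document}
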